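\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\uink}{u_{{\rm in},k}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\erf}{erf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gevrey ill-posedness of the linearised Prandtl equations]{A Gaussian test function for the Gevrey ill-posedness of the linearised Prandtl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

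\begin{abstract}
We give a short proof of a theorem of De Anna and Kortum: the Prandtl equations, linearised around a time-dependent shear flow which is initially quadratic near a critical point, have no weak solution for certain smooth, compactly supported data of tangential Gevrey class $4$. We treat the same shear flows and the same data, for a larger range of Gevrey radii.

The proof inserts one explicit test function into the weak formulation. This function is a truncated complex Gaussian, and it solves the adjoint equation up to an exponentially small error. No unstable solution is constructed and no bound on the propagator is needed. The same Gaussian, together with one energy estimate, also gives their companion theorem on the growth of single Fourier modes.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Prandtl equations model the thin layer that a slightly viscous fluid forms along a wall. Their Cauchy problem is locally well-posed in Sobolev spaces for monotonic data \cite{AWXY,MW}, and in tangential Gevrey class $2$ without structural assumptions \cite{DGV,LMY}. Between these two regularities, a critical point of the velocity profile can prevent the existence of solutions, already for the linearised problem.

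\smallskip\noindent
Let $\R_+=(0,\infty)$ and $\T=\R/2\pi\mathbb Z$, and let the shear flow $u_s=u_s(t,y)$ solve
\begin{equation}\label{eq:heat}
\partial_tu_s=\partial_y^2u_s,\qquad u_s|_{y=0}=\lim_{y\to\infty}u_s=0,\qquad u_s|_{t=0}=U_s .
\end{equation}
The linearisation around $(u_s,0)$, posed on $(0,\delta)\times\T\times\R_+$, is
\begin{equation}\label{eq:prandtl}
\begin{cases}
\partial_tu+u_s\,\partial_xu+v\,\partial_yu_s-\partial_y^2u=0,\qquad \partial_xu+\partial_yv=0,\\[2pt]
(u,v)|_{y=0}=(0,0),\qquad \lim_{y\to\infty}u=0,\qquad u|_{t=0}=u_{\rm in}.
\end{cases}
\end{equation}

\noindent
A non-degenerate critical point of $U_s$ produces growth at a rate of order $\sqrt k$ at the tangential frequency $k$. This was found formally by Cowley, Hocking and Tutty \cite{CHT}. G\'erard-Varet and Dormy \cite{GVD} made the mechanism rigorous, and deduced that the propagator has no Sobolev bound which is uniform in the initial and final times. For a stationary profile, G\'erard-Varet and Nguyen \cite{GVN} went on to obtain smooth data with no weak solution.

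\smallskip\noindent
When $u_s$ depends on time, the absence of uniform bounds does not decide whether the problem can be solved from the fixed time $t=0$. De Anna and Kortum \cite{DK} pointed this out and settled the question, by exhibiting data of Gevrey class $4$ with no weak solution. Their proof follows the moving critical point, glues an inner layer to an outer one and estimates ten remainders. It then corrects the approximate solution through a bound on the propagator, and superposes the resulting modes. We know of no other proof. The purpose of this note is to replace these steps by a single test function.

\subsection{Main results}

We work in the setting of \cite{DK}. For $\lambda>0$, the space $H^m_\lambda$ on $\R_+$ has the norm $\|f\|_{H^m_\lambda}=\sum_{j\le m}\|e^{\lambda y}f^{(j)}\|_{L^2}$.

\begin{hypotheses}\label{hyp}
The real profile $U_s$ has the following properties.
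\begin{itemize}
\item[(H1)] $U_s\in H^{m+1}_\lambda$ for some integer $m\ge3$ and some $\lambda>0$.
\item[(H2)] $U_s^{(2j)}(0)=0$ whenever $0\le 2j\le m$.
\item[(H3)] For some $0<d<a_0$ and $\kappa>0$, one has $U_s(y)=U_s(a_0)-\frac\kappa2(y-a_0)^2$ on $[a_0-d,a_0+d]$.
\end{itemize}
\end{hypotheses}

\noindent
Thus $\kappa=|U_s''(a_0)|$. We write
\[
z=y-a_0,\qquad I=[a_0-\tfrac d2,a_0+\tfrac d2],\qquad J=(a_0+\tfrac d2,\infty),\qquad B=\|U_s''\|_{L^\infty}\ge\kappa .
\]
We fix once and for all a smooth cutoff $\chi(y)$, supported in $I$ and equal to $1$ for $|z|\le d/4$. To each frequency $k\in\NN=\{1,2,\dots\}$ we attach the numbers
\begin{equation}\label{eq:mu}
\mu=\sqrt{\frac{k\kappa}2}\,e^{-\frac{i\pi}4},\qquad \rho=\Re\mu=\frac{\sqrt{k\kappa}}2,\qquad A=\frac\mu{ik}=\sqrt{\frac\kappa{2k}}\,e^{\frac{5i\pi}4}.
\end{equation}
They satisfy $\mu^2=-ik\kappa/2$ and $A\mu=-\kappa/2$. All complex square roots are principal. The data of \cite[Definition~1.2]{DK} then read as follows.

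\begin{definition}\label{def:data}
With $H$ the Heaviside function, set $\uink=\frac{d}{dy}\phi_{{\rm unst},k}$, where
\begin{align*}
\phi_{{\rm unst},k}&=A\,\chi\,\Upsilon(\sqrt\mu\,z)+(1-\chi)H(z)\big(U_s-U_s(a_0)+A\big),\\
\Upsilon(\zeta)&=\frac{\zeta\,e^{-\zeta^2/2}}{\sqrt{2\pi}}+\frac{1+\zeta^2}2\Big(1+\erf\frac\zeta{\sqrt2}\Big).
\end{align*}
\end{definition}

\noindent
Let $u_k$ be the unique solution in $\mathcal C_tH^1_0\cap L^2_tH^2\cap H^1_tL^2$, on bounded time intervals, of the $k$-th Fourier mode of \eqref{eq:prandtl}:
\begin{equation}\label{eq:mode}
\partial_tu_k+iku_su_k-\partial_y^2u_k=ik\,\partial_yu_s\int_0^yu_k,\qquad u_k|_{y=0}=0,\qquad u_k|_{t=0}=\uink .
\end{equation}

\begin{theorem}\label{thm:growth}
Assume Hypotheses \ref{hyp}.
\begin{itemize}
\item[(i)] The datum $\uink$ vanishes on $[0,a_0-d/2]$, and $\|\uink\|_{H^m_\lambda}\le\mathcal D_m\,e^{2\lambda a_0}k^{m/4}$ for all $k\in\NN$. Here $\mathcal D_m$ depends only on $m$, $\kappa$, $d$, $\chi$ and $\|U_s'\|_{H^m_\lambda}$.
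\item[(ii)] There is $K$, depending only on $U_s$, $d$, $\lambda$ and the fixed cutoff, such that for $k\ge K$
\[
\|u_k(t)\|_{L^2(\R_+)}\ge\frac12\,\|U_s'\|_{L^2(J)}\,\exp\Big(\frac t2\sqrt{k\kappa}\Big),\qquad 0\le t\le T_k:=\frac{d}{16(1+B)}\,k^{-1/4}.
\]
\end{itemize}
\end{theorem}

\noindent
This contains \cite[Theorem~1.3]{DK}, which has the power $k^{(2m-1)/4}$ in (i), and the factor $\frac14$ and the exponent $\frac t2\sqrt{k\kappa/2}$ in (ii). We turn to the main result.

\begin{definition}\label{def:weak}
A weak solution of \eqref{eq:prandtl} with datum $u_{\rm in}\in L^2(\T\times\R_+)$ is a function $u\in L^\infty(0,\delta;L^2(\T\times\R_+))\cap L^2((0,\delta)\times\T;H^1_0(\R_+))$ such that, with $\phi=\int_0^yu$,
\begin{equation}\label{eq:weak}
\iiint\Big(u\,\partial_t\varphi+u_su\,\partial_x\varphi-\partial_yu\,\partial_y\varphi-\partial_yu_s\,\phi\,\partial_x\varphi\Big)\,dy\,dx\,dt=-\iint u_{\rm in}\,\varphi|_{t=0}\,dy\,dx
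\end{equation}
for all $\varphi\in\mathcal C_c^\infty([0,\delta)\times\T\times\R_+)$.
\end{definition}

\noindent
This is \cite[Definition~1.4]{DK}. (The coefficient of $\phi$ is misprinted there as $u_s$; the equation and the proofs in that paper have $\partial_yu_s$.) By linearity, $\varphi$ may be complex-valued. We say that $f=\sum_kf_k(y)e^{ikx}$ lies in $\mathcal G^4_\sigma(\T,H^m_\lambda)$ if $\sup_ke^{\sigma|k|^{1/4}}\|f_k\|_{H^m_\lambda}<\infty$.

\begin{theorem}\label{thm:main}
Let $U_s\in\mathcal C_c^\infty(\R_+)$ satisfy {\rm(H3)}, and let
\[
\mathbf U_{\rm in}(x,y)=\sum_{k=1}^\infty e^{-\sigma_0k^{1/4}}\uink(y)\,e^{ikx},\qquad 0<\sigma_0<\sigma_*:=\frac{d\,\kappa^{1/4}}{\sqrt8}.
\]
Then $\mathbf U_{\rm in}$ and its real and imaginary parts belong to $\mathcal C_c^\infty(\T\times\R_+)$, and to $\mathcal G^4_\sigma(\T,H^m_\lambda)$ for all $\sigma\in(0,\sigma_0)$, $m\in\NN$ and $\lambda>0$. For each of the two data $\Re\mathbf U_{\rm in}$ and $\Im\mathbf U_{\rm in}$, and for every $\delta>0$, System \eqref{eq:prandtl} has no weak solution.
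\end{theorem}

\noindent
In \cite[Theorem~1.5]{DK}, non-existence is stated for at least one of the two data, and for $\sigma_0<d\kappa^{1/2}/(32(1+B))$. Since $\kappa^{1/4}\le1+B$, that threshold is at most $d\kappa^{1/4}/32<\sigma_*$. Hence Theorem \ref{thm:main} contains their result.

\subsection{Structure of the proof}

The unstable mode of \eqref{eq:mode} is not localised: it is close to a multiple of $\partial_yu_s$ on one side of $a_0$ and to zero on the other. This is why its construction calls for gluing. Our observation is that the corresponding mode of the \emph{adjoint} equation is localised, and is just the Gaussian $e^{-\mu z^2/2}$.

\begin{itemize}
\item[a)] In Section \ref{sec:gauss} we record the identities that this Gaussian satisfies for a parabolic shear flow. For the true flow they hold up to errors of size $e^{-c/t}+e^{-c\sqrt k}$.
\item[b)] In Section \ref{sec:data} we compute the integral of $\uink$ against the normalised Gaussian. It has size $k^{-1/4}$.
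\item[c)] In Section \ref{sec:main} we test \eqref{eq:weak} with the Gaussian. If a weak solution exists, the corresponding integrals of its datum must decay essentially like $e^{-\sigma_*k^{1/4}}$. Comparison with b) proves Theorem \ref{thm:main}.
\end{itemize}
Theorem \ref{thm:growth}(ii) plays no part in this argument. We prove it in Section \ref{sec:growth}, so that both theorems of \cite{DK} are covered.

\smallskip\noindent
Several ingredients come from earlier work. That $u_s$ stays $e^{-c/t}$-close to a parabola, and that this error set against the growth $e^{c\sqrt k\,t}$ selects the class $4$, are ideas of \cite{DK}. The Gaussian, the explicit growth rate and $\Upsilon$ appear in \cite{DK25}, where the direct eigenvalue problem for a parabola is reduced to the harmonic oscillator. Disproving solvability with approximate solutions of the adjoint equation is a classical method, see H\"ormander \cite{Ho}; Jeong and Oh \cite{JO} use wave packets in this way for the Hall and electron MHD equations. The change of unknown in Section \ref{sec:growth} is due to Dietert and G\'erard-Varet \cite{DGV}, and it is used with an energy estimate in \cite[Section~5]{DK} to bound a corrector. We apply it to the solution itself, which makes the gluing unnecessary there as well. None of the results of these papers is assumed below.

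\section{The Gaussian profile}\label{sec:gauss}

\noindent
From now on Hypotheses \ref{hyp} hold and $0<t\le1$. Constants $C$ may depend on $U_s$, $d$, $\lambda$ and $\chi$, but not on $k$ or $t$. Define
\[
G(y)=\sqrt{\frac\mu{2\pi}}\,e^{-\mu z^2/2},\qquad h=\chi G .
\]
Then $\int_\R G=1$ and $|G|\le C\sqrt\rho\,e^{-\rho z^2/2}$. Moreover $G=k^{1/4}g(k^{1/4}z)$ for a Schwartz function $g$ that depends only on $\kappa$. The substitution $|s|=\ell+s'$ gives the tail bound
\begin{equation}\label{eq:tail}
\int_{|s|\ge\ell}(1+s^2)\sqrt b\,e^{-bs^2}ds\le C(\ell,b_0)\,e^{-b\ell^2}\qquad(\ell>0,\ b\ge b_0>0).
\end{equation}
The heat flow of the parabola in (H3) is
\[
Q(t,y)=\alpha(t)-\frac\kappa2z^2,\qquad\alpha(t)=U_s(a_0)-\kappa t .
\]
We have $ik(Q-\alpha)=\mu^2z^2$, $G'=-\mu zG$ and $G''=(\mu^2z^2-\mu)G$. Therefore
\begin{equation}\label{eq:exact}
ik(Q-\alpha)G-G''=\mu G,\qquad ik\,\partial_yQ\,G=-2\mu G'.
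\end{equation}
These identities survive when $(Q,G)$ is replaced by $(u_s,h)$.

\begin{lemma}\label{lem:rem}
Define $r_0,r_1,r_2$ by
\[
ik(u_s-\alpha)h-h''=\mu h+r_0,\qquad ik\,\partial_yu_s\,h=-2\mu h'+r_1,\qquad\partial_y^2u_s\,h=-\kappa h+r_2 .
\]
Then each $r_j(t,\cdot)$ is supported in $I$, and
\[
|r_j(t,y)|\le C\ee_k(t),\qquad\text{where}\quad\ee_k(t):=k^2\big(e^{-d^2/(16t)}+e^{-\rho d^2/32}\big).
\]
\end{lemma}

\begin{proof}
Extend $U_s$ to an odd function on $\R$. By (H1) and (H2) the extension is $\mathcal C^2$, and bounded together with its first two derivatives. Put $f=U_s-Q(0,\cdot)$ and $q=u_s-Q$, so that
\[
\partial_y^jq(t,y)=\frac1{\sqrt{4\pi t}}\int_\R e^{-s^2/(4t)}f^{(j)}(y-s)\,ds,\qquad j=0,1,2.
\]
For $y\in I$, the factor $f^{(j)}(y-s)$ is bounded by $C(1+s^2)$, and it vanishes for $|s|\le d/2$ by (H3). Hence \eqref{eq:tail} gives $|\partial_y^jq|\le Ce^{-d^2/(16t)}$ on $I$. By \eqref{eq:exact},
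\[
r_0=ikqh-2\chi'G'-\chi''G,\qquad r_1=ik\,\partial_yq\,h+2\mu\chi'G,\qquad r_2=\partial_y^2q\,h .
\]
Finally $|h|\le Ck^{1/4}$, and $|G|+|\mu G|+|G'|\le Ck^{3/4}e^{-\rho d^2/32}$ on the support of $\chi'$, where $d/4\le|z|\le d/2$.
\end{proof}

\noindent
The time dependence of the mode will be carried by
\[
\Lambda(t)=\mu t-ik\int_0^t\alpha(\tau)\,d\tau,\qquad\Re\Lambda(t)=\rho t .
\]

\section{Estimates of the initial data}\label{sec:data}

\noindent
We first express the data through $G$. Set
\[
E(y)=\int_{-\infty}^yG=\frac12\Big(1+\erf\frac{\sqrt\mu\,z}{\sqrt2}\Big),\qquad F=\chi E+(1-\chi)H(z).
\]
The function $F$ is smooth, equals $0$ to the left of $I$ and $1$ to its right, and $F'=h+\chi'(E-H(z))$. Since $\Upsilon(\sqrt\mu\,z)=zG+(1+\mu z^2)E$, and $A\mu z^2=U_s-U_s(a_0)$ on $I$, Definition \ref{def:data} says that $\phi_{{\rm unst},k}=(U_s-U_s(a_0)+A)F+Azh$. Differentiating,
\begin{equation}\label{eq:data}
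\uink=U_s'F+2Ah+A\chi'\big[(1+\mu z^2)(E-H(z))+zG\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:growth}, Part (i)]
By \eqref{eq:data}, $\uink$ vanishes to the left of $I$, equals $U_s'$ to its right, and is smooth for $|z|<d$. By scaling, $\|E^{(j)}\|_{L^\infty}\le C_jk^{j/4}$ for every $j\ge0$. As $G=E'$, $|A|\le Ck^{-1/2}$ and $A\mu=-\kappa/2$, we obtain
\begin{equation}\label{eq:data-bound}
\|\uink^{(j)}\|_{L^\infty(I)}\le C_jk^{j/4},\qquad j\ge0,
\end{equation}
with $C_j$ depending only on $j,\kappa,d,\chi$. The claim follows because $e^{\lambda y}\le e^{2\lambda a_0}$ on $I$.
\end{proof}

\begin{lemma}\label{lem:moment}
There is $c>0$ such that $\big|\int_{\R_+}\uink\,h\,dy\big|\ge c\,k^{-1/4}$ for all large $k$.
\end{lemma}

\begin{proof}
For $|z|\le d/4$, formula \eqref{eq:data} reads $\uink=2A(\mu zE+G)$, so that $\uink h=2A(G^2-EG')$. For $|z|\ge d/4$, both $\uink h$ and $2A(G^2-EG')$ are bounded by $C(1+|z|)|G|$; for the first we use \eqref{eq:data-bound}. An integration by parts gives $-\int_\R EG'=\int_\R G^2=\sqrt{\mu/(4\pi)}$. Thus, by \eqref{eq:tail},
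\[
\int_{\R_+}\uink\,h\,dy=2A\sqrt{\mu/\pi}+O\big(e^{-\rho d^2/32}\big).
\]
By \eqref{eq:mu}, $|A\sqrt\mu|$ is a positive constant times $k^{-1/4}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\noindent
The theorem follows from a necessary condition for solvability, which holds for arbitrary data.

\begin{prop}\label{prop:necessary}
Suppose that \eqref{eq:prandtl} has a weak solution $u$ with datum $u_{\rm in}$, for some $\delta>0$. Then there is a constant $C_{u,\delta}$ such that
\[
\Big|\iint u_{\rm in}(x,y)\,e^{-ikx}h(y)\,dy\,dx\Big|\le C_{u,\delta}\,k^2e^{-\sigma_*k^{1/4}}\qquad\text{for all }k\in\NN .
\]
\end{prop}

\begin{proof}
We may assume $\delta\le1$. Choose $\theta\in\mathcal C_c^\infty([0,\delta))$ with $\theta=1$ on $[0,\delta/2]$, and insert
\[
\varphi(t,x,y)=\theta(t)\,e^{-\Lambda(t)-ikx}\,h(y)
\]
into \eqref{eq:weak}. After one integration by parts in the viscous term, the integrand on the left is $e^{-\Lambda-ikx}$ times
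\[
\theta'hu+\theta\Big[\big(h''-ik(u_s-\alpha)h-\mu h\big)u+ik\,\partial_yu_s\,h\,\phi\Big].
\]
By Lemma \ref{lem:rem} and $u=\partial_y\phi$, the square bracket equals
\[
-2\mu\,\partial_y(h\phi)-r_0u+r_1\phi .
\]
The first term has zero integral in $y$. We are left with the identity
\[
\iint u_{\rm in}\,e^{-ikx}h\,dy\,dx=\iiint e^{-\Lambda-ikx}\Big(\theta\,(r_0u-r_1\phi)-\theta'hu\Big)\,dy\,dx\,dt .
\]
Both $u$ and $\phi$ are integrable on $(0,\delta)\times\T\times I$, and $\theta'=0$ on $[0,\delta/2]$. So the modulus of the right-hand side is at most
\begin{equation}\label{eq:three}
C_{u,\delta}\,k^2\Big(\sup_{t>0}e^{-\rho t-d^2/(16t)}+e^{-\rho d^2/32}+e^{-\rho\delta/2}\Big).
\end{equation}
The last two terms decay exponentially in $\sqrt k$. For the first one we use
\[
\rho t+\frac{d^2}{16t}\ge\frac d2\sqrt\rho=\sigma_*k^{1/4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
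Here (H1) and (H2) hold for all $m$ and $\lambda$, and every $\uink$ is supported in the compact set $I\cup\operatorname{supp}U_s$. The regularity and support of $\mathbf U_{\rm in}$ therefore follow from Theorem \ref{thm:growth}(i).

For $k\ge1$, the $k$-th Fourier coefficients of $\Re\mathbf U_{\rm in}$ and $\Im\mathbf U_{\rm in}$ are $e^{-\sigma_0k^{1/4}}\uink$ multiplied by $\frac12$ and $\frac1{2i}$, respectively. If either datum had a weak solution, Lemma \ref{lem:moment} and Proposition \ref{prop:necessary} would give
\[
\pi c\,k^{-1/4}e^{-\sigma_0k^{1/4}}\le C_{u,\delta}\,k^2e^{-\sigma_*k^{1/4}}\qquad\text{for all large }k .
\]
This is impossible, because $\sigma_0<\sigma_*$.
\end{proof}

\begin{remark}
Section \ref{sec:data} is needed only to treat the particular data of \cite{DK}. By scaling, $\int\eta h\,dy\to\eta(a_0)$ as $k\to\infty$, for every $\eta\in\mathcal C_c^\infty(\R_+)$. Hence Lemma \ref{lem:rem} and Proposition \ref{prop:necessary} alone show that
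\[
u_{\rm in}(x,y)=\eta(y)\sum_{k\ge1}e^{-\sigma_0k^{1/4}}\cos kx
\]
has no weak solution, whenever $\eta(a_0)\ne0$ and $0<\sigma_0<\sigma_*$.
\end{remark}

\begin{remark}
The argument also applies to the autonomous problem of \cite{GVN}, in which $u_s$ is replaced by $U_s$ in \eqref{eq:prandtl}. Take $\alpha\equiv U_s(a_0)$. Then $q=0$ on $I$, and the first term of \eqref{eq:three} is absent. It follows that $\eta(y)\sum_{k\ge1}e^{-k^{1/s}}\cos kx$, with $\eta(a_0)\neq0$, has no weak solution for any Gevrey index $s>2$. For the flow \eqref{eq:heat} we make no claim about $2<s<4$.
\end{remark}

\section{Proof of Theorem \ref{thm:growth}}\label{sec:growth}

\noindent
It remains to prove Part (ii). We write $\|\cdot\|$ for the norm of $L^2(\R_+)$, and
\[
P=\partial_t+iku_s-\partial_y^2,\qquad X=\mathcal C([0,1];H^1)\cap L^2(0,1;H^2)\cap H^1(0,1;L^2).
\]
The flow $u_s$ is the convolution of the odd extension of $U_s$ with the heat kernel. Hence $|\partial_y^2u_s|\le B$, and $u_s(t)\to U_s$ in $H^1$ as $t\to0$. By Young's inequality with the weight $e^{\lambda|y|}$, it is also bounded in $H^4_\lambda$ for $t\le1$. Since $|\int_0^yf|\le\sqrt y\,\|f\|$, this implies
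\begin{equation}\label{eq:hardy}
\Big\|\partial_y^ju_s\int_0^yf\Big\|\le C\|f\|,\qquad j=1,2,3.
\end{equation}

\noindent
We use the standard $L^2$ theory of the heat equation in the following form. Consider a system $\partial_tf-\partial_y^2f=V(t)f$ on $\R_+$, where $V(t)$ is a bounded, strongly measurable family of operators on $L^2$. Let each component have either a homogeneous Dirichlet condition and a datum in $H^1_0$, or a homogeneous Neumann condition and a datum in $H^1$. Then the system has exactly one solution in $X$. By \eqref{eq:hardy}, this covers \eqref{eq:mode}. It also covers the local system
\begin{equation}\label{eq:local}
\left\{
\begin{aligned}
P\psi&=ikw,&\qquad\partial_y\psi|_{y=0}&=0,&\qquad\psi|_{t=0}&=h,\\
Pw&=2\,\partial_y^2u_s\,\psi,&w|_{y=0}&=0,&w|_{t=0}&=\uink-U_s'\textstyle\int_0^yh .
\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{lem:local}
The solutions of \eqref{eq:mode} and \eqref{eq:local} are related by $u_k=w+\partial_yu_s\int_0^y\psi$.
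\end{lemma}

\begin{proof}
Let $\Psi=\int_0^y\psi$ and $u=w+\partial_yu_s\,\Psi$. By \eqref{eq:hardy} and \eqref{eq:heat}, $u$ lies in $X$. It has the initial and boundary values of $u_k$. We have $\partial_y(P\Psi)=P\psi+ik\,\partial_yu_s\,\Psi=iku$, and $P\Psi=-\partial_y\psi=0$ at $y=0$. Thus $P\Psi=ik\int_0^yu$. As $\partial_yu_s$ solves the heat equation,
\[
Pu=Pw-2\,\partial_y^2u_s\,\psi+\partial_yu_s\,P\Psi=ik\,\partial_yu_s\int_0^yu .
\]
By uniqueness, $u=u_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}, Part (ii)]
We show that both unknowns in \eqref{eq:local} stay close to multiples of the Gaussian. Set
\[
\tilde\psi=\psi-e^\Lambda h,\qquad\tilde w=w-2Ae^\Lambda h,\qquad N(t)^2=\|\tilde\psi(t)\|^2+k\|\tilde w(t)\|^2 .
\]
At $t=0$ we have $\tilde\psi=0$ and, by \eqref{eq:data} and the formula for $F'$,
\[
\tilde w=U_s'\int_0^y\chi'\,(E-H(z))+A\chi'\big[(1+\mu z^2)(E-H(z))+zG\big].
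\]
On the support of $\chi'$, the bound \eqref{eq:tail} gives $|E-H(z)|\le\int_{|z|\ge d/4}|G|\le Ce^{-\rho d^2/32}$, and $|AG|$ obeys the same bound. Hence $N(0)\le C\sqrt k\,e^{-\rho d^2/32}$.

By Lemma \ref{lem:rem}, $P(e^\Lambda h)=e^\Lambda(2\mu h+r_0)$. Using $ikA=\mu$ and $2A\mu=-\kappa$, we find
\[
P\tilde\psi=ik\tilde w-e^\Lambda r_0,\qquad P\tilde w=2\,\partial_y^2u_s\,\tilde\psi+2e^\Lambda(r_2-Ar_0),
\]
with the boundary conditions of \eqref{eq:local}. Take the real parts of the $L^2$ scalar products with $\tilde\psi$ and $k\tilde w$. The term $iku_s$ drops out and the diffusion has a favourable sign. With $\gamma=(1+B)\sqrt k$ we have $(1+2B)k\|\tilde\psi\|\|\tilde w\|\le\gamma N^2$, and so
\[
\frac12\frac d{dt}N^2\le\gamma N^2+C\sqrt k\,e^{\rho t}\ee_k(t)\,N .
\]
Since $\rho\le\gamma$ and $\ee_k$ is increasing, Gr\"onwall's inequality gives $N(t)\le C\sqrt k\,e^{\gamma t}\ee_k(t)$. Let $k$ be so large that $T_k\le1$. For $0<t\le T_k$ we have $\gamma t\le dk^{1/4}/16$ and $d^2/(16t)\ge dk^{1/4}$. Therefore
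\[
\sup_{[0,T_k]}N\le Ck^{5/2}\,e^{dk^{1/4}/16}\big(e^{-dk^{1/4}}+e^{-\rho d^2/32}\big)\longrightarrow0\qquad\text{as }k\to\infty .
\]

On $J$ we have $h=0$ and $\int_0^yh=\int_Ih$. Lemma \ref{lem:local} and \eqref{eq:hardy} now give
\[
\|u_k(t)\|_{L^2(J)}\ge e^{\rho t}\Big(\Big|\int_Ih\Big|\,\|\partial_yu_s(t)\|_{L^2(J)}-CN(t)\Big).
\]
As $k\to\infty$, we have $\int_Ih\to1$ and $T_k\to0$. The bracket thus converges to $\|U_s'\|_{L^2(J)}$, uniformly for $t\in[0,T_k]$. This limit is positive by (H3), so the bracket exceeds half of it for all $k\ge K$. Since $\rho=\frac12\sqrt{k\kappa}$, the proof is complete.
\end{proof}

\end{document}
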